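\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\A}{\mathbf A}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
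\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TSym}{TSym}

\begin{document}
\title[Integral elliptic polylog]{Integral $p$-adic elliptic polylogarithm, tilting and Katz measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bannai and Kings expressed the syntomic Eisenstein classes on the ordinary locus of a modular curve of level prime to $p$ by moments of the two-variable measure of Katz. We prove that the same measure describes the \'etale elliptic polylogarithm with integral, measure-valued coefficients. The formula holds for every prime $p$, for torsion sections of every order, and for every reduction type. At a supersingular point the measure is evaluated on a tilt of the elliptic curve, which is an ordinary elliptic curve in characteristic $p$.
\end{abstract}
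\maketitle
\setcounter{section}{-1}

\section{Introduction}

Beilinson and Levin \cite{BL} attached to a family of elliptic curves a motivic class, the elliptic polylogarithm, whose values at torsion sections are the \emph{Eisenstein classes}. Their applications to $p$-adic $L$-functions rest on explicit formulas for these classes over $p$-adic fields.

Bannai and Kings \cite{BK} found such a formula on the ordinary locus of a modular curve of level prime to $p$. They wrote the syntomic Eisenstein classes in terms of negative moments of the Eisenstein measure $\mu$ of Katz \cite{Ka2}. Sprang \cite{Sp2} extended this to the polylogarithm itself, again over the ordinary locus. A single CM curve with good reduction, ordinary or supersingular, is treated in \cite{BKT}. All these results have $\Qp$-coefficients. On the \'etale side there is a finer object \cite{Ki}: one class $\pol$ with coefficients in $\Zp$-valued measures, whose moments give the Eisenstein classes of all weights and levels.

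In this paper we express $\pol$ itself by the Katz measure. Our main result, Theorem \ref{thm: main}, has integral coefficients and holds for every prime $p$. The elliptic curve may have ordinary, supersingular or multiplicative reduction. The point on it may be non-torsion, or torsion of order divisible by $p$.

Syntomic classes are described in \cite{BK} by pairs satisfying $\nabla\alpha=(1-\Phi)\xi$. The integral counterpart is a pair $(\alpha,\beta)$ with coefficients in the Witt vectors of a tilt, where $\beta$ is a Galois cocycle and
\begin{equation}\label{eq: pair}
(\sigma-1)\alpha=(1-\varphi)\beta_\sigma .
\end{equation}
Such a pair \emph{represents} the class of $\sigma\mapsto(\sigma-1)b-\beta_\sigma$, where $b$ is any solution of $(1-\varphi)b=\alpha$. Let $e_1,e_2$ be a suitable basis of the Tate module, with Weil pairing $\epsilon$, and let $e_3$ be a system of $p$-power division points of the given point. Put $\q=[\epsilon]$, and write $\delta_v$ for the Dirac measure at $v$. We prove that $\pol$ is represented by
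\begin{equation}\label{eq: alpha}
\alpha=\int_{\Zp^\times\times\Zp}\frac{\delta_{e_3+ye_2}}{1-\q^x\delta_{e_1}}\,d\mu(x,y)\otimes\epsilon
\end{equation}
and an explicit $\beta$.

The measure $\mu$ is defined on ordinary elliptic curves, so \eqref{eq: alpha} must be given a meaning at a supersingular curve $E$. The main idea is that the quotients of $E$ by the cyclic groups $\langle p^{-n}e_2\rangle$ approach the ordinary locus, and that their tilt $E^\flat$ is an \emph{ordinary} elliptic curve in characteristic $p$. We evaluate $\mu$ on the canonical lift of $E^\flat$. This lift is overconvergent, which allows us to compare Kummer theory for $E$ with Artin--Schreier theory for $E^\flat$ inside the Robba ring.

As recalled in \cite{BK}, it was asked in \cite[2.5.12]{BL} whether the measures arising from the \'etale polylogarithm are related to those of Katz. Formula \eqref{eq: alpha} is such a relation, at the level of measures. On the ordinary locus $\beta$ is also a single integral against $\mu$ (Proposition \ref{pro: beta}), and the formulas of \cite{BK} and \cite{Sp2} are the leading terms at $\q=1$ of the moments of \eqref{eq: alpha} (Corollary \ref{cor: syn}). Elsewhere $\beta$ is given by convergent series. There the pair determines the Galois cohomology class, but we do not extract a closed formula for its Bloch--Kato logarithm.

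Several ideas come from earlier work. For $\mathbb G_m$, the passage from a Coleman power series \cite{Co} to a pair \eqref{eq: pair} is due to Cherbonnier--Colmez \cite{CC} and Benois \cite{Ben}. Operators like our Bernoulli series occur in \cite{Ber} and \cite{BF}, and a $q$-deformed first polylogarithm in \cite{BG}. The tilting of the anticanonical tower is due to Scholze \cite{Sc2}, and the overconvergence of the Igusa tower in characteristic $p$ is used in \cite{AIP}. For canonical lifts in families see \cite{BoG}, and for the overconvergence of maps to Witt vectors see \cite{DLZ}.

The paper is organized as follows. The first two sections recall the \'etale polylogarithm and the Katz measure. The third constructs the tilt and its canonical lift. The fourth compares Kummer theory with Artin--Schreier theory. The last proves the main theorem and specializes it to the ordinary locus. The appendix collects the notation and facts on period rings that we use.

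\setcounter{tocdepth}{1}
\tableofcontents

\section{Polylog and Eisenstein classes}

\subsection{Moduli spaces and test algebras}

Fix a prime $p$, an auxiliary level $N\ge3$ prime to $p$, and an integer $c>1$ prime to $6pN$. Let $M$ be the modular curve of full level $N$ over $\Zp$, let $\mathcal E\to M$ be the universal elliptic curve, and put $U=\mathcal E\setminus\mathcal E[c]$. We write points of $U$ as $\x=(E,P)$, suppressing the level structure.

By \cite[Proposition 1.3]{Kat}, every elliptic curve $E$ carries a canonical unit $\theta$ on $E\setminus E[c]$ with divisor $c^2(0)-E[c]$. It is compatible with base change, and with norms along isogenies of degree prime to $c$.

\begin{definition}
A \emph{test algebra} is a perfectoid Banach $\Qp$-algebra $B$, with connected Berkovich spectrum $\cM(B)$, over which every finite \'etale cover splits.
\end{definition}

Complete algebraically closed fields are test algebras. So is the completed ring of functions $B_\cX$ on the universal pro-finite-\'etale cover of a connected smooth affinoid $\cX$ over a complete extension of $\Qp$ (see the proof of \cite[Proposition 4.8]{Sc1}). The group $\pi_1(\cX)$ acts continuously on $B_\cX$. All our constructions commute with morphisms of test algebras.

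\subsection{The \'etale polylogarithm}

Let $(E,P)\in U(B)$ and $\widetilde E=\varprojlim_{[p]}E(B)$. Let $T$ and $\cP$ be the fibers of $\widetilde E\to E(B)$ over $0$ and $P$. Thus $T$ is the Tate module and $\cP$ is a $T$-torsor. An open subgroup $T'\subset T$ defines an isogeny $E_{T'}\to E$ with $E_{T'}(B)=\widetilde E/T'$. We give $E_{T'}$ the level structure that maps to that of $E$. For a ring $A$ put
$$A[[\cP]]=\varprojlim_r A[\cP/p^rT],\qquad \Lambda=\Zp[[\cP]].$$

\begin{definition}
Let $\cK$ be the set of families $u=(u_{\bar v})$ in $B^{\flat\times}$, indexed by all $\bar v\in\cP/p^rT\subset E_{p^rT}(B)$ with $r\geq 0$, such that $u_{\bar v}^\sharp=\theta(\bar v)$ and $u_{\bar v}$ is the product of the $u_{\bar v'}$ over the $\bar v'\in\cP/p^{r+1}T$ above $\bar v$.
\end{definition}

By norm compatibility, $\cK$ is a torsor under $\Lambda(1)$. For a morphism $\cX\to U^\an$ and $B=B_\cX$, its class
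$$\pol\in H^1(\pi_1(\cX),\Lambda(1))$$
is the inverse limit of the Kummer classes of $\theta$. This is the pull-back of the integral \'etale polylogarithm in the form given in \cite{Ki}.

Suppose that $P$ is a non-zero $n$-torsion section over the modular curve of level $n$, where $N\mid n$ and $c\equiv1\bmod n$. We allow $p\mid n$. The moment map
\begin{equation}\label{eq: mom}
\Lambda\to\TSym^kT,\qquad\delta_v\mapsto(nv)^{\otimes k}
\end{equation}
sends $\pol$ to the \emph{integral Eisenstein class} of weight $k+2$. By \cite[Theorem 4.7.1]{Ki}, after inverting $p$ this is $-n(c^2-c^{-k})$ times the \'etale Eisenstein class of $P$, in the normalization used there.

\section{Katz measure}

\subsection{Definition}

We use the construction of the measure by theta functions; compare \cite{Sp1}. Let $A$ be a $p$-adically complete ring without $p$-torsion, $E/A$ an ordinary elliptic curve, and $P$ a section of $E\setminus E[c]$. Put $E^{(r)}=E/\widehat E[p^r]$. Let $F\colon E^{(r)}\to E^{(r+1)}$ be the quotient map and $V$ its dual, which is \'etale. Suppose given generators $Q_r$ of $\ker(V^r\colon E^{(r)}\to E)$ and points $P_r\in E^{(r)}(A)$, with
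$$VQ_{r+1}=Q_r,\qquad VP_{r+1}=P_r,\qquad P_0=P.$$
Cartier duality gives an isomorphism $\psi\colon\widehat{\mathbb G}_m\to\widehat E$ such that $\langle\psi(\zeta),Q_r\rangle=\zeta$ on $\mu_{p^r}$. We lift it through $V^r$ to each $E^{(r)}$, so that $F\psi(s)=\psi(s^p)$. Let $\partial$ be the invariant derivation corresponding to $s\,d/ds$. Since $\theta\circ F\equiv\theta^p\bmod p$, we may put
$$h=\partial\log\theta,\qquad f=\frac1p\log\frac{\theta^p}{\theta\circ F}.$$

\begin{definition}\label{def: Katz}
The \emph{Katz measure} is the $A$-valued measure $\mu$ on $\Zp^2$ with
$$\int_{\Zp\times(y_0+p^r\Zp)}s^x\,d\mu(x,y)=h(P_r+y_0Q_r+\psi(s))\in A[[s-1]].$$
\end{definition}

The distribution relation is the norm compatibility of $\theta$ along $V$.

To compare with \cite{Ka2}, take the Tate curve with $Q_r=q$ and $\psi(s)=s$; this fixes our sign for the Weil pairing. Let $P=\zeta q^{a}$ and all $P_r$ be torsion of order prime to $pc$. The product expansion of $\theta$ shows that the non-constant part of the $q$-expansion of $\int G\,d\mu$ is $c^2S_P(G(x,y))-cS_{cP}(G(cx,y/c))$, where
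$$S_P(G)=-\sum_{x\in\Z,\ y\in a+\Z,\ xy>0}\operatorname{sgn}(x)\,\zeta^x\,G(x,y)\,q^{xy}.$$
Thus the moments of $\mu$ are, up to normalization, the $p$-adic Eisenstein series of \cite{Ka2} and \cite{BK} smoothed by $c$.

\subsection{The Frobenius}

\begin{lemma}\label{lem: Katz}
\begin{enumerate}
\item We have
$$\int_{\Zp^\times\times(y_0+p^r\Zp)}x^{-1}s^x\,d\mu=f(P_r+y_0Q_r+\psi(s)).$$
\item The measure $\mu'$ of $(E^{(1)},FQ_r,FP_r)$ satisfies
$$\int G(x,y)\,d\mu'=\int_{p\Zp\times\Zp}G(x/p,y)\,d\mu.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta(Fz)=\prod_{\zeta^p=1}\theta(z+\psi(\zeta))$, and hence $h(Fz)=p^{-1}\sum_\zeta h(z+\psi(\zeta))$. Averaging over $\zeta$ restricts a measure to $p\mid x$. This proves (2). It also shows that $\partial f=h-h\circ F$ corresponds to the restriction of $\mu$ to $p\nmid x$. Since $\sum_\zeta f(z+\psi(\zeta))=0$, the measure corresponding to $f$ is supported on $p\nmid x$, and (1) follows.
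\end{proof}

\section{The tilt of an elliptic curve}

From now on $B$ is a test algebra. We use the rings $\A=W(B^\flat)\supset\A^\dagger\subset\cR$, the norms $|\cdot|_\rho$ and the specialization maps $\spe_n$ of the appendix.

\subsection{Overconvergent canonical lifts}

Let $H\in\Zp[j]$ be a monic lift of the supersingular polynomial. Put $R=\mathcal O(U)[1/H(j)]$, and let $R^\dagger$ be its weak completion. Choose generators $\xi=(\xi_i)$ of $R$ over $\Zp$. For a $B$-point $\x$ of $\Spec R$ put $\|\x\|=\max(1,|\xi_i(\x)|)$.

The canonical subgroup is overconvergent (\cite[Theorem 3.1]{Ka1}, \cite[\S3]{Bu}); near the cusps it is the subgroup $\mu_p$ of the Tate curve. Dividing by it defines a map $\Phi(E,P)=(E^{(1)},FP)$, which gives a lift of the absolute Frobenius to $R^\dagger$. In particular $f\in R^\dagger$. In coordinates,
$$\Phi(\xi)=\xi^p+\sum_{i\ge1}p^iG_i(\xi),$$
where the $G_i$ are tuples of polynomials over $\Zp$ of degree at most $di$, for some $d\ge p$. Fix $\kappa>1$ with $\kappa^d\le p^{1/4}$, so close to $1$ that this series describes the quotient by the canonical subgroup on $\|\x\|\le\kappa$.

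\begin{proposition}\label{pro: lift}
Let $(\x_n)_{n\ge n_0}$ be $B$-points of $\Spec R$ with $\|\x_n\|\le\kappa$ and $\Phi(\x_{n+1})=\x_n$. There is a unique homomorphism $\iota\colon R^\dagger\to\A^\dagger$ such that $\spe_n\iota(\xi)=\xi(\x_n)$ for $n>n_0$. It satisfies $\varphi\iota=\iota\Phi^*$ and $|\iota(\xi)|_{p^{-n_0}}\le\kappa$.
\end{proposition}

\begin{proof}
Identify points with their coordinates. For tuples $z,z'$ of norm at most $\kappa$ we have $|\Phi(z)-z^p|\le p^{-3/4}$. If moreover $|z-z'|\le p^{-1/2}$, then
\begin{equation}\label{eq: contract}
\max\bigl(|\Phi(z)-\Phi(z')|,\ |z^p-z'^p|\bigr)\le p^{-1/2}|z-z'|.
\end{equation}
Hence $\|\x_{n+1}\|^p=\|\x_n\|$, and the limits $\lim_l\x_{n+l}^{p^l}$ exist. They define a tuple $a$ in $B^\flat$ with $|(a^{1/p^n})^\sharp-\x_n|\le p^{-3/4}$.

The map $g\mapsto\varphi^{-1}\Phi(g)$ is a $p$-adic contraction on the lifts of $a$ to $\A$. Put $\rho=p^{-n_0}$. If $|g|_\rho\le\kappa$, then $|\Phi(g)|_\rho\le\kappa^p$, so $|\varphi^{-1}\Phi(g)|_\rho\le\kappa$ by \eqref{eq: norms}. Iterating from $[a]$, we see that the fixed point $g$ satisfies $|g|_\rho\le\kappa$.

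The tuples $z_n=\spe_n(g)$, $n>n_0$, satisfy $\Phi(z_{n+1})=z_n$. Applying \eqref{eq: norms} to $(g-[a])/p$ gives $|z_n-\x_n|\le p^{-1/2}$ for large $n$. So $z_n=\x_n$ for all $n>n_0$, by \eqref{eq: contract}. By Lemma \ref{lem: inj}, $g$ satisfies the equations of $\Spec R$, and it is the only tuple with these specializations. Define $\iota(\xi)=g$. Then $\iota(R^\dagger)\subset\A^\dagger$, because $\limsup_{\rho'\to0}|g|_{\rho'}\le1$.
\end{proof}

\subsection{Frames}

Let $(E,P)\in U(B)$ be arbitrary.

\begin{definition}
A \emph{frame} $\e=(e_1,e_2,e_3)$ consists of a basis $e_1,e_2$ of $T$ and an element $e_3\in\cP$. It is \emph{admissible} if $e_2\notin T_p\widehat E$ at every point of $\cM(B)$ where $E$ has ordinary or multiplicative reduction. We put
$$\epsilon=\langle e_1,e_2\rangle\in\Zp(1)\subset B^{\flat\times},\qquad\q=[\epsilon],\qquad\q_m=\q^{p^m},\qquad t=\log\q.$$
\end{definition}

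There is no condition at supersingular points. Let $E_{n,r}$ be the curve $E_{T'}$ for $T'=p^n\Zp e_1+p^r\Zp e_2$, and let $v_{n,r}$ be the image of $v\in\cP$ in it.

\begin{lemma}\label{lem: tower}
Let $\e$ be admissible and $r\ge0$. There is an $n_0$ such that, for every $v\in\cP$, the points $\x_n=(E_{n,r},v_{n,r})$ satisfy the hypotheses of Proposition \ref{pro: lift}.
\end{lemma}

\begin{proof}
Work first at a geometric point. Let $\Ha(E)\in[0,1]$ be the truncated valuation of the Hasse invariant, which is $0$ for multiplicative reduction. We use the following facts on a subgroup $\mathcal C\subset E$ of order $p$ (\cite[Theorems 3.1 and 3.10.7]{Ka1}, \cite[Theorem 3.3]{Bu}).
\begin{enumerate}
\item[(a)] If $\mathcal C$ is not canonical, then $E[p]/\mathcal C$ is canonical in $E/\mathcal C$. If in addition $E$ has a canonical subgroup, then $\Ha(E/\mathcal C)=\Ha(E)/p$.
\item[(b)] If $\mathcal C$ is canonical and $E/\mathcal C$ has a canonical subgroup other than $E[p]/\mathcal C$, then $\Ha(E/\mathcal C)=p\Ha(E)$.
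\item[(c)] If $\Ha(E)\le1/2$, the quotient by the canonical subgroup is congruent to Frobenius modulo $p^{1/2}$.
\end{enumerate}
The curve $E_{n+1,r}$ is the quotient of $E_{n,r}$ by $\langle p^{r-1}e_2\rangle$. If this subgroup were canonical for all $n$, then (b) would give $\Ha(E_{0,r})=0$, and we would have $e_2\in T_p\widehat E$. So by (a), the kernel of the projection $E_{n+1,r}\to E_{n,r}$ is canonical for some $n$, and then for all larger $n$. This condition is open, so by compactness one $n$ works on all of $\cM(B)$. From then on the Hasse valuation is divided by $p$ at each step. So is the valuation of the discriminant $\Delta$ of a minimal Weierstrass equation.

Let $\ell(z)$ be the valuation of the formal parameter of $z$ if $z$ lies in the formal group, and $0$ otherwise. Isogenies do not decrease $\ell$. Hence $\ell_n=\ell(cv_{n,r})$ is at most $\ell(cP)$, which is bounded on $\cM(B)$. By (c) we have $\ell_n\ge\min(p\ell_{n+1},\ell_{n+1}+1/2)$ for large $n$. So $\ell_n\to0$, uniformly on $\cM(B)\times\cP$.

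Every function on $U$ is integral over the ring generated by the Weierstrass coefficients, $\Delta^{-1}$ and the coordinates of $cP$. Also $\liminf|H(j)|\ge1$, since the Hasse valuation tends to $0$. Therefore $\|\x_n\|\to1$ uniformly, and the lemma follows.
\end{proof}

The proof shows that admissibility at a point is equivalent to an open condition at some finite level. So every point of $U^\an$ has a connected affinoid neighborhood $\cX$ such that $B_\cX$ carries an admissible frame.

Fix an admissible frame. Let $(\E_r,\tau_r(v))$ be the $\A^\dagger$-point of $\Spec R$ given by Lemma \ref{lem: tower} and Proposition \ref{pro: lift}. Multiplication by $p$ induces an isogeny $E_{n,r}\to E_{n,r+1}$. For large $n$ its kernel is canonical, and its dual is the projection. By Lemma \ref{lem: inj}, the following statements may be checked after applying $\spe_n$ for large $n$, where they are clear.
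\begin{itemize}
\item The curve $\E_r$ is independent of $v$ and equals $\E_0^{(r)}$, and $V\tau_{r+1}(v)=\tau_r(v)$.
\item For $w\in T$, the point $\tau_r(w):=\tau_r(v+w)-\tau_r(v)$ is independent of $v$ and additive in $w$.
\item The point $Q_r=\tau_r(e_2)$ generates $\ker V^r$, and $\tau_r(ye_2)=yQ_r$ for $y\in\Zp$.
\end{itemize}
The relation $\varphi\iota=\iota\Phi^*$ says that $\varphi^*(\E_r,\tau_r(v))=(\E_r^{(1)},F\tau_r(v))$. Thus $\E_0$ is the canonical lift of its reduction $E^\flat$, an ordinary elliptic curve over $B^\flat$. We call $E^\flat$ the \emph{tilt} of $E$.

\begin{definition}
For $v\in\cP$, let $\mu_v$ be the $\A$-valued Katz measure of $(\E_0,Q_r,\tau_r(v))$.
\end{definition}

\subsection{Translation by $e_1$}

\begin{lemma}\label{lem: Taylor}
Fix $r$ and finitely many $g\in R^\dagger$. There are $\rho>0$, $C\ge1$ and $m_0$ such that the following holds for all $z\in\tau_r(\cP)$. The values $\partial^ig(z)$ lie in $\A^\rho$, with $|\partial^ig(z)|_{\rho'}\le C^{i+1}$ for $\rho'\le\rho$. For integers $m\ge m_0$ and $a\ge0$,
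\begin{equation}\label{eq: Taylor}
g\bigl(z+\tau_r(ap^me_1)\bigr)=\sum_{i\ge0}(\q_m^a-1)^i\binom{\partial}{i}g(z)\quad\text{in }\A^\rho .
\end{equation}
\end{lemma}

\begin{proof}
Include the $\xi_i$ among the $g$. The Lie algebra of $\mathcal E$ has a generator $\partial_0$. Indeed, if $X,Y$ are Weierstrass coordinates and $s_1,s_2$ is the basis of $\mathcal E[N]$, then $(2Y+a_1X+a_3)(s_1)/(X(s_1)-X(s_2))$ is a nowhere vanishing form of weight one.

Write $\partial=\Omega\partial_0$ on $\E_r$, with $\Omega\in\A^\times$. The isogeny $V$ is \'etale over $R^\dagger$ and carries $\varphi^*\partial$ to $\partial$. So $\varphi(\Omega)\in\A^\dagger\Omega$, and $\Omega\in\A^\dagger$ by Lemma \ref{lem: Frob}. Lift $g$ to an overconvergent power series in $\xi$, and $\partial_0$ to a derivation of $\Zp[\xi]$. This derivation is bounded for every Gauss norm. By Proposition \ref{pro: lift} and \eqref{eq: norms}, $\limsup_{\rho\to0}|\xi(z)|_\rho\le1$ uniformly in $z$. The bounds follow.

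Since $|1/i!|\le p^i$, the formal point $z+\psi(s)$ converges for $|s-1|_\rho<(pC)^{-1}$. So for large $m$ we have a point $\psi(\q_m)\in\E_r(\A^\rho)$, and it remains to show that $\psi(\q_m)=\tau_r(p^me_1)$.

From $F\psi(s)=\psi(s^p)$ we get $F\psi(\q_m)=\varphi^*(\psi(\q_m))$. Hence the points $\spe_n\psi(\q_m)\in E_{n,r}(B)$, $n\ge m$, are compatible under the projections. The first is zero, as $\spe_m(\q_m)=1$. Thus $\psi(\q_m)=\tau_r(\lambda p^me_1)$ for a unique $\lambda\in\Zp$. This $\lambda$ is independent of $m$, because $\psi$ is a homomorphism.

Fix $l$. The restriction of $\psi$ to $\mu_{p^l}$ is given by Cartier duality, so it is defined over $\A^\dagger$. By \eqref{eq: norms}, the series $\psi$ converges for $|\cdot|_{\rho'}$ on discs whose radii tend to $1$ as $\rho'\to0$. So for large $m$, the point $\spe_{m+l}\psi(\q_m)$ is the image of $\spe_l(\q)$ under the specialization of this restriction. That image is $p^me_1$, since the basis $p^{m+l}e_1,p^re_2$ of the Tate module of $E_{m+l,r}$ has Weil pairing $\epsilon$. Hence $\lambda\equiv1\bmod p^l$ for all $l$.
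\end{proof}

\section{Kummer theory and Artin--Schreier theory}

\subsection{The $\q$-deformed moment}

In this section $\e$ is admissible, $r$ is fixed, and $\tau=\tau_r$. Take $\rho,C,m_0$ as in Lemma \ref{lem: Taylor} for the functions $\theta^{\pm1}$, $f$ and $\partial_0\theta/\theta$. Enlarging $C$, we also have $|\partial^{i-1}h(z)|_{\rho'}\le C^i$.

Define polynomials $\Pi_i$ by
$$\frac{x(s-1)}{s^x-1}=\Bigl(\sum_{i\ge0}\frac{(x-1)\cdots(x-i)}{(i+1)!}(s-1)^i\Bigr)^{-1}=\sum_{i\ge0}\Pi_i(x)(s-1)^i .$$
Then $\Pi_i\in p^{-i}\Zp[x]$ has degree at most $i$ and takes integral values on $\Zp^\times$. Integrating term by term and using Lemma \ref{lem: Katz}(1), we define
\begin{equation}\label{eq: qmoment}
\int_{\Zp^\times\times p^r\Zp}\frac{d\mu_v}{1-\q_m^x}
=\frac1{1-\q_m}\sum_{i\ge0}(\q_m-1)^i\,\Pi_i(\partial)f(\tau v).
\end{equation}
Each $\Pi_i(\partial)f(\tau v)$ lies in $\A\cap\A^\rho[1/p]=\A^\rho$ and has norm at most $p^iC^{i+1}$. So for large $m$ the series converges, and \eqref{eq: qmoment} is an element of $\A^\dagger$. We denote it by $I_m(\tau v)$.

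\subsection{The comparison}

Let $l\ge0$ and $v\in\cP$, and let $u\in B^{\flat\times}$ satisfy $u^\sharp=\theta(v_{l,r})$. For $m\ge l$ put
$$S_m=\{\tau(v+jp^le_1):0\le j<p^{m-l}\},\qquad u_m=[u]^{p^m}\prod_{z\in S_m}\theta(z)^{-1}.$$

\begin{proposition}\label{pro: key}
The limit $J=\lim_mp^{-m}\log u_m$ exists in $\cR$. We have $J=tb$ for a unique $b\in\A^\dagger$, and for all large $m$
$$(1-\varphi)b=\sum_{z\in S_m}I_m(z).$$
\end{proposition}

\begin{proof}
\emph{Step 1: the logarithms exist.} Let $\mathcal G$ be the group of $g\in\A^\rho$ with $|g-1|_{\rho'}\le p^{-1/2}$ for all $\rho'\le\rho$. By the bounds on $\theta^{\pm1}$ and \eqref{eq: norms}, after shrinking $\rho$ every $\theta(z)$ is a Teichm\"uller element times an element of $\mathcal G$. Enlarge $m_0$ so that $m_0>n_0$ and $p^{-m_0}\le\rho$. Norm compatibility along $E_{n,r}\to E_{l,r}$ gives
\begin{equation}\label{eq: vanish}
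\spe_n(u_m)=1\qquad\text{for } m\ge n\ge\max(l,m_0).
\end{equation}
Write $u_m=[a]g$ with $g\in\mathcal G$. Applying $\spe_m$ gives $|a-1|^{p^{-m}}\le p^{-1/2}$. Since $|[a]-1|_{\rho'}\le\max(|a-1|^{\rho'},p^{-1})$, we get $|u_m-1|_{\rho'}<1$ for all $\rho'\le\rho$. So $\log u_m\in\cR^\rho$. For $p^{-m}\le\rho'\le\rho$ we get $|u_m-1|_{\rho'}\le p^{-1/2}$, and hence $|\log u_m|_{\rho'}\le1$.

\emph{Step 2: the limit exists.} Choose $\gamma\ge1$ with $|\q-1|_\gamma\le(pC)^{-3}$. Let $\rho'\le\rho$ and $m\ge\max(l,m_0)$ satisfy $p^m\rho'\ge\gamma$. Then $|\q_m-1|_{\rho'}\le(pC)^{-3}$. Taking logarithms in \eqref{eq: Taylor} gives, for the norm $|\cdot|_{\rho'}$,
$$\log\frac{\theta(z+\tau(ap^me_1))}{\theta(z)}=\sum_{i\ge1}\frac{(ap^mt)^i}{i!}\,\partial^{i-1}h(z).$$
The set $S_{m+k}$ consists of the $z+\tau(ap^me_1)$ with $z\in S_m$ and $0\le a<p^k$. The averages $p^{-k}\sum_{a<p^k}a^i$ have absolute value at most $p$ and tend to the Bernoulli number $B_i$. So the sequence defining $J$ converges for $|\cdot|_{\rho'}$, and
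\begin{equation}\label{eq: Bernoulli}
p^mJ=\log u_m-\sum_{z\in S_m}\sum_{i\ge1}\frac{B_i}{i!}(p^mt)^i\,\partial^{i-1}h(z)
\end{equation}
for this norm. As $\rho'$ was arbitrary, $J\in\cR^\rho$. Together with Step 1, \eqref{eq: Bernoulli} gives
\begin{equation}\label{eq: bound}
|p^mJ|_{\gamma p^{-m}}\le1\qquad\text{for large }m.
\end{equation}

\emph{Step 3: the Frobenius equation.} We have $(1-\varphi/p)\log u_m=-\sum_{z\in S_m}f(z)$. The averaging of Step 2, applied to $f$, gives for the norm $|\cdot|_{\rho/p}$ and large $m$
$$(1-\varphi/p)J=-p^{-m}\sum_{z\in S_m}\sum_{i\ge0}\frac{B_i}{i!}(p^mt\partial)^if(z).$$
The inner operator is $p^mt\partial/(\q_m^\partial-1)$. Multiply by $1-\q_m$ and compare with \eqref{eq: qmoment}. The resulting identity holds in $\cR^{\rho/p}$, since one norm detects zero. As $1-\q_m$ is a unit of $\cR$, we obtain
$$(1-\varphi/p)J=tI,\qquad I:=\sum_{z\in S_m}I_m(z).$$

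Choose $b'\in\A$ with $(1-\varphi)b'=I$. Then $b'\in\A^\dagger$ by Lemma \ref{lem: Frob}. The element $J-tb'$ satisfies $\varphi=p$, and by \eqref{eq: vanish} it is killed by $\spe_n$ for large $n$. By Lemma \ref{lem: fund},
$$J=t(b'+\lambda)\qquad\text{with }\lambda\in\Qp.$$
Changing $u$ changes $J$ by an element of $\Zp t$. So the class $\lambda(l,v)\in\Qp/\Zp$ of $\lambda$ depends on neither $u$ nor $b'$. We must show that it vanishes. For this we may assume that $B$ is an algebraically closed field.

\emph{Step 4: the classes $\lambda(l,v)$ have bounded order.} The norms are now multiplicative, and $|p^mt|_{\gamma p^{-m}}=|t|_\gamma$. So \eqref{eq: bound} gives $|b'+\lambda|_{\gamma p^{-m}}\le|t|_\gamma^{-1}$. Letting $m\to\infty$ gives $|\lambda|\le\max(1,|t|_\gamma^{-1})$. Since $\gamma$ is independent of $l$ and $v$, a single power $p^k$ kills all $\lambda(l,v)$.

\emph{Step 5: they vanish.} Let $\cX\subset E^\an$ be the complement of the translates by $E[c]$ of a small open disc around $0$, chosen so that $P\in\cX$. The inverse image of $\cX$ under any isogeny is the complement of finitely many disjoint open discs, so it is connected. Hence $\pi_1(\cX)$ acts transitively on the torsor $\cP$ of the tautological point over $B_\cX$. A fixed element of this torsor therefore specializes to any given $v$ at a suitable point of $B_\cX$ above $P$. Steps 1--3 apply over $B_\cX$, with the constant basis $e_1,e_2$, and give a single class in $\Qp/\Zp$. So $\lambda(l,v)$ is independent of $v$.

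Finally, choose $u^{(j)}$ for the pairs $(l+k,v+jp^le_1)$, $0\le j<p^k$, and take $u=\prod_ju^{(j)}$. Then $u_m=\prod_ju^{(j)}_m$, so
$$\lambda(l,v)=\sum_{j<p^k}\lambda(l+k,v+jp^le_1)=p^k\lambda(l+k,v)=0.$$
Thus $b=b'+\lambda\in\A^\dagger$. It is unique because $t$ is not a zero divisor.
\end{proof}

\section{Katz measure and the polylogarithm class}

\subsection{The main theorem}

Let $\e$ be an admissible frame. We first say precisely what \eqref{eq: alpha} means. Multiply its numerator and denominator by $\sum_{j<p^m}\q^{jx}\delta_{je_1}$. Read $\q^{jx}\mu_{e_3}$ as $\mu_{e_3+je_1}$, in accordance with \eqref{eq: Taylor}. This leads to the following definition.

\begin{definition}
The component of $\alpha_\e$ in $\A[\cP/p^rT](1)$ is
$$\sum_{0\le j<p^m}\int_{\Zp^\times\times\Zp}\frac{\delta_{e_3+je_1+ye_2}}{1-\q_m^x}\,d\mu_{e_3+je_1}(x,y)\otimes\epsilon,$$
where $m$ is large and the integrals are defined by \eqref{eq: qmoment}.
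\end{definition}

For $\bar v\in\cP/p^rT$ and $m\ge r$ put
$$\Theta_\e^m(\bar v)=\prod\theta\bigl(\tau_r(e_3+je_1+ye_2)\bigr),$$
the product over $0\le j<p^m$ and $0\le y<p^r$ with $e_3+je_1+ye_2\in\bar v$.

\begin{definition}
For $u\in\cK$ and a second admissible frame $\e'$, define $b_\e(u)$ and $\beta(\e,\e')$ by their coefficients at $\bar v$:
\begin{align*}
b_\e(u)_{\bar v}&=\lim_{m\to\infty}\frac1{p^mt}\log\frac{[u_{\bar v}]^{p^m}}{\Theta_\e^m(\bar v)}\otimes\epsilon,\\
\beta(\e,\e')_{\bar v}&=\lim_{m\to\infty}\frac1{p^mt}\log\frac{\Theta_\e^m(\bar v)}{\Theta_{\e'}^m(\bar v)}\otimes\epsilon .
\end{align*}
\end{definition}

These limits are computed by the series \eqref{eq: Bernoulli}, whose terms $\partial^{i-1}h(z)$ are moments of the Katz measure. Note that $t^{-1}\otimes\epsilon$ is independent of the frame.

\begin{theorem}\label{thm: main}
Let $p$ be any prime, $B$ a test algebra, $(E,P)$ any point of $U(B)$, and $\e,\e'$ admissible frames. Then $\alpha_\e$, $b_\e(u)$ and $\beta(\e,\e')$ are well defined elements of $\A[[\cP]](1)$, and the following hold.
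\begin{enumerate}
\item The map $b_\e$ is an isomorphism of $\Lambda(1)$-torsors
$$\cK\xrightarrow{\ \sim\ }\{b\in\A[[\cP]](1):(1-\varphi)b=\alpha_\e\},$$
functorial in $B$, and $b_{\e'}-b_\e=\beta(\e,\e')$.
\item If $B=B_\cX$ and $(E,P)$ comes from a morphism $\cX\to U^\an$, then $\pol\in H^1(\pi_1(\cX),\Lambda(1))$ is represented by the pair
$$\bigl(\alpha_\e,\ \sigma\mapsto\beta(\e,\sigma\e)\bigr).$$
\end{enumerate}
In particular, the integral Eisenstein classes of every weight $k+2\ge2$ and every level are represented by the images of this pair under \eqref{eq: mom}.
\end{theorem}

\begin{proof}
Represent $\bar v$ by $v=e_3+je_1+ye_2$ with $0\le j,y<p^r$, and apply Proposition \ref{pro: key} with $l=r$. It shows that $b_\e(u)_{\bar v}\in\A^\dagger(1)$, and that $1-\varphi$ maps it to the coefficient of $\alpha_\e$ at $\bar v$. In particular this coefficient is independent of $m$.

For $m>r$, norm compatibility along $V\colon\E_{r+1}\to\E_r$ shows that $\Theta^m_\e(\bar v)$ is the product of the $\Theta^m_\e(\bar v')$ over the $\bar v'\in\cP/p^{r+1}T$ above $\bar v$. So the components of $b_\e(u)$ are compatible as $r$ varies. The same then holds for $\alpha_\e=(1-\varphi)b_\e(u)$ and for $\beta(\e,\e')=b_{\e'}(u)-b_\e(u)$.

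Multiplying $u_{\bar v}$ by $\epsilon^a$ adds $a\otimes\epsilon$ to $b_\e(u)_{\bar v}$. Since $\A^{\varphi=1}=\Zp$, the map $b_\e$ is a morphism of $\Lambda(1)$-torsors, hence an isomorphism. This proves (1).

For (2), write $\sigma u=u+k_\sigma$ with $k_\sigma\in\Lambda(1)$, so that $(k_\sigma)$ is a cocycle for $\pol$. By functoriality,
$$\sigma(b_\e(u))=b_{\sigma\e}(\sigma u)=b_\e(u)+k_\sigma+\beta(\e,\sigma\e),$$
which is the assertion. Finally, \eqref{eq: mom} factors modulo $p^r$ through $\cP/p^rT$. So it extends to $\A[[\cP]]$, compatibly with $\varphi$ and with the Galois action.
\end{proof}

The case where $\cX$ is a point gives the class in $H^1(K,\Lambda(1))$ for any elliptic curve over any finite extension $K$ of $\Qp$, with level $N$ structure and a point outside $E[c]$.

\begin{remark}
Suppose that the image $\Gamma$ of $\pi_1(\cX)$ in the affine group of $\cP$ contains the translations $T$. Since $H^0(T,\Lambda)=H^1(T,\Lambda)=0$, we have $H^1(\Gamma,\Lambda(1))=0$. So $\pol$ is determined by its restriction to the kernel of $\pi_1(\cX)\to\Gamma$, on which $\beta$ vanishes. Thus $\alpha_\e$ alone determines $\pol$.
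\end{remark}

\subsection{The ordinary locus}

Suppose that $\x=(E,P)$ is a point of $\Spec R$ with $\|\x\|=1$. Call a frame \emph{canonical} if $e_1$ generates $T_p\widehat E$. For such a frame the iteration in Proposition \ref{pro: lift} takes place in $\A^+$, and $\spe_n(\E_r,\tau_r v)=(E_{n,r},v_{n,r})$ for all $n\ge0$. So $\mu=\mu_{e_3}$ has values in $\A^+$, and $\spe_0\mu$ is the Katz measure $\mu_\x$ of $(E,P)$ itself.

Applying all $\spe_n$ shows that $\tau_r(je_1)=\psi(\q^j)$ for $j\in\Zp$. Hence $\mu_{e_3+je_1}=\q^{jx}\mu$, and \eqref{eq: alpha} is literally the integral of a continuous function.

Let $\e'$ be another canonical frame. Write $e_1'=ae_1$, and define $\nu\colon\Zp\to\Zp$ by
$$e_3'+\Zp e_2'=\{e_3+\nu(y)e_1+ye_2:y\in\Zp\}.$$
Put $Z=\q^x\delta_{e_1}$.

\begin{proposition}\label{pro: beta}
We have
$$\beta(\e,\e')=\int_{\Zp^2}\Bigl(\frac{aZ^{\nu(y)}}{1-Z^a}-\frac1{1-Z}\Bigr)\delta_{e_3+ye_2}\,d\mu\otimes\epsilon ,$$
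where the expression in parentheses lies in $\Zp[[Z-1]]$.
\end{proposition}

\begin{proof}
Primes denote objects attached to $\e'$. Let $e_2'\equiv de_2\bmod\Zp e_1$, so that $\epsilon'=\epsilon^{ad}$. Define $y'=y'(y)$ by $e_3'+y'e_2'=e_3+\nu(y)e_1+ye_2$. We claim that
\begin{equation}\label{eq: change}
\int G\,d\mu'=d^{-1}\int\q^{\nu(y)x}\,G(x/d,y')\,d\mu(x,y).
\end{equation}
For $1\le n\le r$ the curve $E_{n,r}$ is the same for both frames, and on it $\partial'=d^{-1}\partial$. So $h'(\tau_r'v)-d^{-1}h(\tau_rv)$ is killed by $\spe_1,\dots,\spe_r$. It is therefore divisible in $\A^+$ by $(\q_r-1)/(\q-1)$, which tends to $0$ as $r\to\infty$. Riemann sums in $y$ now give \eqref{eq: change} for $G(x,y)=\q'^{\,jx}G_0(y)$, with $j\ge0$ and $G_0$ locally constant. These functions determine a measure. Indeed, the Gaussian binomial coefficients $\binom xi_{\q'}$ are linear combinations of the $\q'^{\,jx}$ divided by non-zero-divisors, and they reduce to the Mahler basis modulo $\q'-1$. This proves the claim.

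Let $\beta^*(\e,\e')$ be the integral in the statement. By Lemma \ref{lem: Katz}(2),
\begin{equation}\label{eq: phi}
\varphi\int_{S\times\Zp}G(\q^x,y)\,d\mu=\int_{pS\times\Zp}G(\q^x,y)\,d\mu
\end{equation}
for compact open $S\subset\Zp$. From \eqref{eq: change} and \eqref{eq: phi} we get $(1-\varphi)\beta^*(\e,\e')=\alpha_{\e'}-\alpha_\e$, and $\beta^*(\e,\e'')=\beta^*(\e,\e')+\beta^*(\e',\e'')$. So $D=\beta-\beta^*$ has values in $\Lambda(1)$ and is additive in the same way.

If $\e'$ arises by adding $e_2$ to $e_3$, both $\beta$ and $\beta^*$ vanish. If it arises by adding $e_1$ to $e_3$, the products $\Theta^m$ telescope, and by \eqref{eq: Taylor} both equal $-\int\delta_{e_3+ye_2}d\mu\otimes\epsilon$. So $D=0$ in these two cases.

To prove $D=0$ in general we may specialize to a geometric point. We then let $P$ vary, as in Step 5 above, in the complement $\cX$ of the residue discs of $E[c]$. The group $\pi_1(\cX)$ acts on frames by translating $e_3$, through a surjection onto $T$. The continuous cocycle $\sigma\mapsto D(\e,\sigma\e)$ on $T$ vanishes at $e_1$ and $e_2$, so it is zero. The same holds for $\e'$. By additivity, $D(\e,\e')\in\Lambda(1)^T=0$.
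\end{proof}

\subsection{The syntomic class}

Let $K/\Qp$ be finite, let $\x=(E,P)$ be an $\mathcal O_K$-point of $\Spec R$, and fix a canonical frame over $\mathbb C_p$. Let $L=T\oplus\Zp e_3\supset\cP$ be the Tate module of the $1$-motive defined by $P$, and put $W=\Sym^k(L\otimes\Q)(1)$. Write $v^{[k]}=v^k/k!$, and let $\pol^k(\x)\in H^1(K,W)$ be the image of $\pol$ under $\delta_v\mapsto v^{[k]}$. The isogeny $F$ identifies $W$ with the corresponding space for $\Phi\x$.

Put $f_1=t^{-1}e_1$. Let $f_2,f_3$ be the unique inertia-invariant elements of $B_\dR^+\otimes L$ congruent to $e_2,e_3$ modulo $B_\dR^+e_1$.

\begin{corollary}\label{cor: syn}
The class $\pol^k(\x)-p^{-1}F^{-1}\pol^k(\Phi\x)$ is the Bloch--Kato exponential of
$$\sum_{n+m\le k}(-1)^n\Bigl(\int_{\Zp^\times\times\Zp}x^{-1-n}y^m\,d\mu_\x\Bigr)f_1^n\,f_2^{[m]}\,f_3^{[k-n-m]}\otimes t^{-1}\epsilon\ \in D_\dR(W).$$
\end{corollary}

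\begin{proof}
For $\Phi\x$ use the frame $(Fe_1/p,Fe_2,Fe_3)$. It has the same $\epsilon$, and its measure is $\varphi(\mu)$. Taking moments replaces $\delta_v$ by $\exp(v)$, of which we keep the terms of total degree $k$. Let $(\alpha,\beta)$ and $b$ be the resulting pair and solution for the class in the statement. Put $Z=\q^x\exp(e_1)$, $Y=\q^{x/p}\exp(e_1/p)$ and $d\tilde\mu=\exp(e_3+ye_2)\,d\mu\otimes\epsilon$, and let
$$\Xi=\int_{p\nmid x}\frac{d\tilde\mu}{1-Z}+\int_{p\mid x}\Bigl(\frac1{1-Z}-\frac1{p(1-Y)}\Bigr)d\tilde\mu .$$
The second integrand is a polynomial in $Y$ divided by $p(1+Y+\dots+Y^{p-1})$. Modulo $e_1$, the sum $1+\dots+Y^{p-1}$ is $p$ times a unit of $A_\cris$. So the second integral lies in $B_\cris^+\otimes W$. By \eqref{eq: phi} we have $(1-\varphi)\Xi=\alpha$. By \eqref{eq: change} and Proposition \ref{pro: beta} we have $(\sigma-1)\Xi=\beta_\sigma$.

Since $(\q-1)^{k+1}\alpha\in\A^+\otimes W$, Lemma \ref{lem: Frob} shows that $\varphi^{-1}(\q-1)^{k+1}b\in\A^+\otimes W$. Hence $b\in(B_\cris\cap B_\dR^+)\otimes W$. Our class is $\sigma\mapsto(\sigma-1)(b-\Xi)$, and $b-\Xi$ is fixed by $\varphi$. So the class is the exponential of the image of $-\int_{p\nmid x}(1-Z)^{-1}d\tilde\mu$ in
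$$(B_\dR/B_\dR^+\otimes W)^{G_K}=D_\dR(W).$$
This equality follows from \cite[Lemma 3.8.1]{BlK} and $\mathrm{Fil}^0D_\dR(W)=0$.

For an element of $D_\dR(W)$, the coefficient of $f_1^{[n]}f_2^{[m]}f_3^{[k-n-m]}\otimes t^{-1}\epsilon$ is the coefficient of $t^{-n-1}$, the highest possible pole, in its coefficient of $e_1^{[n]}e_2^{[m]}e_3^{[k-n-m]}\otimes\epsilon$. At $s=\q^x$, the leading term of $-(s\,d/ds)^n(1-s)^{-1}$ is $(-1)^nn!\,(tx)^{-n-1}$. This gives the formula.
\end{proof}

These are the moments that occur in the theorem of Sprang \cite{Sp2}. If $P$ is torsion of any order, the projection $L\otimes\Q\to T\otimes\Q$ sends $e_3$ to $y_0e_2$ modulo $\Qp e_1$, for some $y_0\in\Qp$. The sum then becomes
$$\sum_{n=0}^k\frac{(-1)^n}{(k-n)!}\Bigl(\int_{\Zp^\times\times\Zp}x^{-1-n}(y+y_0)^{k-n}\,d\mu_\x\Bigr)f_1^n\,f_2^{k-n}\otimes t^{-1}\epsilon .$$
For order prime to $p$ one may take $y_0=0$. Up to normalization and the smoothing by $c$, this is the value at $\x$ of the section $\widetilde\alpha^{k+2}_{\mathrm{Eis}}$ in the main theorem of \cite{BK}.

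\appendix
\section{Period rings}

\subsection{Definitions}

We follow \cite[\S\S3--5]{KL}. Give a test algebra $B$ its spectral norm, with $|p|=p^{-1}$, and put $|a|=|a^\sharp|$ on its tilt $B^\flat$. Let $\A=W(B^\flat)$ and $\A^+=W(B^{\flat\circ})$, with their weak topology and Frobenius $\varphi$. Finite \'etale covers of $B^\flat$ split, by the tilting equivalence. So $1-\varphi$ is surjective on $\A$, with kernel $\Zp$.

For $g=\sum p^i[a_i]\in\A$ and $\rho>0$ put $|g|_\rho=\sup_ip^{-i}|a_i|^\rho$. This is ultrametric and submultiplicative. If $B$ is a field, it is multiplicative on the rings defined below. Directly from the definition,
\begin{equation}\label{eq: norms}
|\varphi g|_\rho=|g|_{p\rho},\qquad|g|_{\rho'}\le|g|_\rho^{\rho'/\rho}\qquad(g\in\A,\ \rho'\le\rho).
\end{equation}
Let $\A^\rho$ be the Banach ring of $g$ with $p^{-i}|a_i|^\rho\to0$. Let $\cR^\rho$ be the completion of $\A^\rho[1/p]$ for all $|\cdot|_{\rho'}$ with $\rho'\le\rho$. Put $\A^\dagger=\bigcup_\rho\A^\rho$ and $\cR=\bigcup_\rho\cR^\rho$. An element of $\A^\dagger$ that is a unit modulo $p$ is a unit.

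For $g\in\cR^\rho$, the norm $|g|_{\rho'}$ is the maximum of the norms at the points of $\cM(B)$, and these vary continuously. It is logarithmically convex in $\rho'$, so $g=0$ as soon as one of its norms vanishes.

For $p^{-n}\le\rho$, the rule $[a]\mapsto(a^{1/p^n})^\sharp$ defines a homomorphism $\spe_n\colon\cR^\rho\to B$ with
$$|\spe_ng|\le|g|_{p^{-n}},\qquad\spe_{n+1}\circ\varphi=\spe_n .$$
Let $\epsilon$ generate $\Zp(1)$, and put $\q=[\epsilon]$ and $t=\log\q$. Then $|\q-1|_\rho$ decreases to $0$ as $\rho\to\infty$. We have $\varphi t=pt$ and $\spe_nt=0$, and $t$ is not a zero divisor in $\cR$. For $n\ge1$ the kernel of $\spe_n$ on $\A^+$ is generated by $(\q^{p^n}-1)/(\q^{p^{n-1}}-1)$.

\subsection{Three lemmas}

\begin{lemma}\label{lem: inj}
If $g\in\A^\dagger$ and $\spe_ng=0$ for all large $n$, then $g=0$.
\end{lemma}

\begin{proof}
Write $g=[a]+pg'$. By \eqref{eq: norms}, $|a|^{p^{-n}}\le p^{-1}|g'|_{p^{-n}}\le p^{-1/2}$ for large $n$. So $a=0$, and we repeat the argument with $g'$.
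\end{proof}

\begin{lemma}\label{lem: Frob}
Let $g\in\A$ satisfy $\varphi g=g_1g+g_2$. If $g_1,g_2\in\A^\dagger$, then $g\in\A^\dagger$. If $g_1,g_2\in\A^+$, then $g\in\A^+$.
\end{lemma}

\begin{proof}
Let $\nu_n=\max_{i<n}p^{-i}|a_i|^\rho$ be the quotient norm of $g$ modulo $p^n$. It is finite, and \eqref{eq: norms} holds for the quotient norms. So $\nu_n^p\le\max(|g_1|_\rho\nu_n,|g_2|_\rho)$. Hence $|g|_\rho\le\max(1,|g_1|_\rho,|g_2|_\rho)$ for every $\rho$, which gives both claims.
\end{proof}

\begin{lemma}\label{lem: fund}
If $g\in\cR$ satisfies $\varphi g=pg$ and $\spe_ng=0$ for large $n$, then $g\in\Qp t$.
\end{lemma}

\begin{proof}
The equation $\varphi g=pg$ extends $g$ to all radii. For an algebraically closed field the claim is then the fundamental exact sequence \cite[\S6.4]{FF}. In general $g=\lambda(z)t$ at each $z\in\cM(B)$, with $\lambda(z)\in\Qp$. For $\lambda_0\in\Qp$ the norm of $g-\lambda_0t$ varies continuously with $z$, so $\lambda$ is continuous. It is constant because $\cM(B)$ is connected.
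\end{proof}

\end{document}
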